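# Holonomy $C^\star$-Algebras of Non-Immersed Loops: Spectrum and Invariant Measure

Claude

*Autonomous unpublished manuscript*

## Abstract

Integration on the space of connections modulo gauge transformations is extended to all rectifiable loops that are locally injective outside a countable set of times. These include every piecewise $C^1$ loop whose velocity vanishes at most countably often. Such a loop may have unbounded multiplicity and need not be a finite product of embedded arcs.

For every compact connected gauge group $G$, the spectrum of the resulting holonomy algebra carries a canonical, faithful, diffeomorphism invariant measure extending that of Ashtekar and Lewandowski. When $G$ is simple and simply connected, the spectrum is a product of copies of $G$ modulo conjugation, and the measure is product Haar measure. If only finite-to-one loops are used, the spectrum consists of the conjugacy classes of continuous homomorphisms from the hoop group to $G$.

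## 1 Introduction

In the approach of Ashtekar and Isham [1], the configuration space of a quantum gauge theory is the spectrum $\overline{\mathcal A/\mathcal G}$ of a $C^\star$-algebra of holonomies. This space depends on which loops are admitted. For piecewise analytic loops, Ashtekar and Lewandowski [2] identified it with the homomorphisms from the hoop group to the gauge group, modulo conjugation, and constructed a faithful, diffeomorphism invariant measure on it. They treated piecewise $C^1$ loops for $U(1)$ and left the non-Abelian case open.

Baez and Sawin [3] later constructed the measure for piecewise smooth *immersions*. For semisimple groups, Lewandowski and Thiemann [4] showed that the holonomies along the webs of [3] are independent; see also [6,7]. Fleischhack [5] allowed any degree of smoothness and dropped the immersion condition, but his paths are finite products of non-self-intersecting edges. His measure lives on a space of groupoid homomorphisms in which the smooth connections need not be dense [5,6]. For general $C^1$ loops, Tlas [9] determined the hoop relation. We know of no earlier non-Abelian construction of a faithful invariant measure that goes beyond finite products of embedded arcs.

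A new difficulty appears beyond that class. Near a zero of its velocity, a smooth path can perform infinitely many detours, and holonomies can then be tied together by convergent infinite products. Two paths with no common initial segment may have nearly equal holonomies for *every* connection (Section 3.4). Geometric independence therefore no longer tells us where to put Haar measure.

We call a rectifiable path *admissible* if it is locally injective outside a countable set of times. For the holonomy algebra of admissible loops we prove the following.

1. For every compact connected $G$ and every principal $G$-bundle, the spectrum carries a canonical, faithful, diffeomorphism invariant measure. It restricts to the measure of [2] on analytic loops (Theorems 4.2 and B.1).
2. For $G$ simple and simply connected, there is a set $\mathcal B$ of loops whose holonomies identify the spectrum with $G^{\mathcal B}/\mathrm{Ad}$. In these coordinates the measure is Haar measure (Theorems 3.10 and 4.2).
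3. For the same groups and finite-to-one admissible loops, the spectrum consists of the conjugacy classes of *continuous* homomorphisms from the hoop group to $G$ (Theorem A.2).

The method replaces decomposition into independent loops by a transfinite induction which adds one singular end at a time. The main step shows that each addition is a principal extension by a compact group. Its proof rests on the fact that whatever a generalized connection does at finitely many points can be cancelled from outside those points.

Several ingredients have precedents. Modifying a generalized connection along a germ is due to Fleischhack [5,8]. Separating strands by commutators is the mechanism behind [4,7]. Towers of compact extensions with fibrewise Haar measure come from Furstenberg's theory of distal flows [11]. Our transfinite basis is analogous to the free basis for scattered words in the Hawaiian earring group [12,13]. The examples use Thom's almost laws [10].

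Section 2 fixes notation, Section 3 determines the spectrum, and Section 4 constructs the measure. Section 5 has concluding remarks. Appendix A treats finite-to-one loops, and Appendix B treats general groups and bundles.

## 2 Preliminaries

Let $\Sigma$ be a connected smooth manifold of dimension at least two, with an auxiliary Riemannian metric. Let $G\subset U(n)$ be a compact connected Lie group with Lie algebra $\mathfrak g$, and let $\|\cdot\|$ be the operator norm. Until Appendix B, the bundle is trivial and $G$ is simple and simply connected, for example $SU(N)$. Write $\mathcal A$ for the space of smooth $\mathfrak g$-valued 1-forms.

A *path* is a Lipschitz map $\gamma:[0,1]\to\Sigma$. Paths differing by an increasing homeomorphism of $[0,1]$ are identified. The product $\gamma\delta$ traverses $\gamma$ first, and $\gamma[s,t]$ denotes a subpath, with $s<t$. An *arc* is an injective path.

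A time is *singular* if $\gamma$ is injective on no neighbourhood of it. A path is *admissible* if it has at most countably many singular times, and $\mathcal P$ denotes the set of admissible paths. A piecewise $C^1$ path can be singular only at a corner or a zero of its velocity. An admissible path visits each point at most countably often, since a non-singular time is isolated in its fibre.

The holonomy $H(\gamma,A)$ is $h(1)$, where $\dot h=hA(\dot\gamma)$ and $h(0)=1$. It makes sense for bounded Borel forms too, and satisfies

$$\|H(\gamma,A)-H(\gamma,A')\|\le\int_0^1\|A(\dot\gamma)-A'(\dot\gamma)\|\,dt. \tag{2.1}$$

Let $X$ be the closure in $G^{\mathcal P}$ of the holonomy maps of smooth connections. It is compact and connected. We identify $A$ with its point of $X$ and write $1$ for the zero connection. Every $x\in X$ respects products and inverses of paths. For $Q\subset\mathcal P$, let $X_Q$ be the image of $X$ in $G^Q$. By compactness, an element of $G^Q$ lies in $X_Q$ as soon as each of its finite restrictions is the restriction of a point of $X$.

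The space $X$ is invariant under

$$x^g(\gamma)=g(\gamma(0))\,x(\gamma)\,g(\gamma(1))^{-1} \tag{2.2}$$

for *any* function $g:\Sigma\to G$, because on a finite set $g$ agrees with a smooth gauge transformation. A diffeomorphism $\phi$ acts on $X$ by $(\phi^*x)(\gamma)=x(\phi\circ\gamma)$.

Fix a base point $o$, and let $\mathcal L$ be the set of admissible loops at $o$. The *holonomy algebra* $\overline{\mathcal{HA}}$ is the sup-norm completion of the functions

$$A\mapsto f\big(H(\alpha_1,A),\dots,H(\alpha_k,A)\big),\qquad \alpha_i\in\mathcal L,$$

where $f$ is continuous and invariant under simultaneous conjugation. For $SU(N)$ and $U(N)$ this algebra is generated by Wilson loops [2, Appendix B]. By Stone–Weierstrass, its spectrum is $\overline{\mathcal A/\mathcal G}=X_{\mathcal L}/\mathrm{Ad}$.

The algebra $\overline{\mathcal{HA}}$ is a diffeomorphism invariant subalgebra of $C(X)$, since loops at $\phi(o)$ can be conjugated back to $o$. It therefore suffices to construct an invariant measure of full support on $X$. All measures below are regular Borel probability measures.

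## 3 The spectrum

We first arrange the admissible paths in a hierarchy. We then find how $X_Q$ changes at one step of the hierarchy, deduce the characterization, and give examples.

### 3.1 Path decomposition

A *family* is a subset of $\mathcal P$ closed under subpaths, inverses and products. A path $\gamma\in\mathcal P$ is a *ray over* a family $\Lambda$ if $\gamma[s,1]\in\Lambda$ for all $0<s<1$. The values of $x\in X$ on $\Lambda\cup\{\gamma\}$ determine its values on the family generated by this set, because $x(\gamma[0,s])=x(\gamma)x(\gamma[s,1])^{-1}$.

**Lemma 3.1.** *Let $\Lambda$ be a family and $\delta\in\mathcal P\setminus\Lambda$. Let $E$ be the set of times with no neighbourhood on which $\delta$ restricts to a path in $\Lambda$. If $E$ is countable, then some subpath of $\delta$ or $\delta^{-1}$ is a ray over $\Lambda$ which starts in $\delta(E)$ and does not belong to $\Lambda$.*

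*Proof.* The set $E$ is closed. By compactness, $\delta[s,t]\in\Lambda$ whenever $[s,t]$ misses $E$. So $E$ is nonempty, and being countable and compact it has an isolated point $t$.

Choose a neighbourhood $[s,u]$ of $t$ meeting $E$ only in $t$. Then $\delta[t,u]$ and $\delta[s,t]^{-1}$ are rays over $\Lambda$; only one is present if $t$ is an endpoint. They cannot all lie in $\Lambda$, since $t\in E$. ∎

Let $\mathcal P_0$ be the family generated by all arcs. For an ordinal $\nu>0$, put $\mathcal P_{<\nu}=\bigcup_{\xi<\nu}\mathcal P_\xi$, and let $\mathcal P_\nu$ be the family generated by all rays over $\mathcal P_{<\nu}$. This increasing sequence stabilizes at a family containing all arcs and all rays over itself. For that family, $E$ consists of singular times, so Lemma 3.1 shows that the family is $\mathcal P$. Every $\mathcal P_\nu$ is diffeomorphism invariant.

### 3.2 Patching generalized connections

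Fix a finite nonempty set $Z\subset\Sigma$, and put $\rho=\mathrm{dist}(\cdot,Z)$. Call $r>0$ *clean* for a finite set $Q\subset\mathcal P$ if $\rho\circ\gamma$ takes the value $r$ only finitely often for each $\gamma\in Q$. Since $\rho\circ\gamma$ is Lipschitz, almost every $r$ is clean, by Banach's indicatrix theorem.

A clean radius cuts each $\gamma\in Q$ into finitely many *inner* pieces, where $\rho\le r$, and *outer* pieces, where $\rho\ge r$. For $x,y\in X$, let $(x*_ry)(\gamma)$ be the ordered product of the values of $x$ on the inner pieces and of $y$ on the outer pieces.

**Lemma 3.2.** *The element $x*_ry$ of $G^Q$ belongs to $X_Q$.*

*Proof.* By continuity we may take $x=A$ and $y=A'$ smooth. Choose smooth functions $0\le\chi_m\le1$ supported in $\{\rho<r\}$ and converging pointwise to its indicator. By (2.1) and dominated convergence, the holonomies of $\chi_mA+(1-\chi_m)A'$ converge to $A*_rA'$. ∎

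Since $\gamma^{-1}(Z)$ is countable, (2.1) also gives, for smooth $A$,

$$1*_rA\longrightarrow A\quad\text{on }Q,\qquad\text{as }r\to0\text{ through clean values.} \tag{3.1}$$

Let $R_Q(x)$ be the closure of $\{x*_rz:\ r\text{ clean for }Q,\ z\in X\}$, and put

$$R(x)=\{y\in X:\ y|_Q\in R_Q(x)\text{ for all finite }Q\}.$$

Thus $R(x)$ consists of the points that can be approached while keeping $x$ unchanged near $Z$.

**Lemma 3.3.** *The set $R(x)$ is compact and restricts onto every $R_Q(x)$. If $y\in R(x)$, then $R(y)\subset R(x)$.*

*Proof.* Let $r'<r$ be clean for $Q$, and cut the paths at both radii. By Lemma 3.2, patched values on these pieces are the values of a point of $X$. With this understanding we have, on $Q$,

$$x*_rz=x*_{r'}(x*_rz),\qquad (x*_{r'}z')*_rz=x*_{r'}(z'*_rz). \tag{3.2}$$

By the first identity, the radii in the definition of $R_Q(x)$ may be taken arbitrarily small and clean for any larger finite set. Hence the restriction maps between the compact sets $R_Q(x)$ are onto, which gives the first assertion.

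Now let $y\in R(x)$. The element $y*_rz$ depends continuously on the values of $y$ on the pieces cut at $r$. These values are limits of elements $x*_{r'}z'$ with $r'<r$. The second identity then gives $y*_rz\in R_Q(x)$. ∎

For rays $\gamma_1,\dots,\gamma_k$ over $\Lambda$, define the compact set

$$N(\Lambda;\gamma_1,\dots,\gamma_k)=\{(y(\gamma_1),\dots,y(\gamma_k)):\ y\in X,\ y|_\Lambda=1\}.$$

**Lemma 3.4.** *Suppose $Z$ contains the initial points of the $\gamma_i$. Let $x,y\in X$ with $y|_\Lambda=1$. Then $R(y)$ contains a point $x'$ with*

$$x'|_\Lambda=x|_\Lambda,\qquad x'(\gamma_i)=y(\gamma_i)\,x(\gamma_i).$$

*Consequently $N(\Lambda;\gamma_1,\dots,\gamma_k)$ is a closed subgroup of $G^k$, invariant under simultaneous conjugation.*

*Proof.* Let $Q\subset\Lambda$ be finite, $A$ smooth, and $r$ clean for $Q$ and the $\gamma_i$. The first piece of $\gamma_i$ is inner, and $y$ takes the value $y(\gamma_i)$ on it. All other pieces lie in $\Lambda$. Therefore $y*_rA$ equals $1*_rA$ on $Q$, and equals $y(\gamma_i)(1*_rA)(\gamma_i)$ on $\gamma_i$.

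Let $r\to0$ using (3.1), and then let $A\to x$. The required values are thus attained in $R_{Q\cup\{\gamma_i\}}(y)$ for every $Q$. Lemma 3.3 and compactness give $x'$.

Taking $x|_\Lambda=1$ shows that $N$ is closed under multiplication, and a closed subsemigroup of a compact group is a subgroup. Conjugation invariance follows from (2.2). ∎

The next lemma is the key point. It holds however often the paths return to $Z$.

**Lemma 3.5.** *For every $Z$ and every $x\in X$, we have $1\in R(x)$.*

*Proof.* Call a family $\Lambda$ *good* if every $R(x)$ contains a point trivial on $\Lambda$. The family of paths missing $Z$ is good: on finitely many such paths, $x*_r1=1$ for small $r$, and we apply Lemma 3.3 and compactness. The union of a chain of good families is good, again by compactness. Let $\Lambda$ be a maximal good family containing all paths that miss $Z$.

Suppose $\delta\notin\Lambda$. The set $E$ of Lemma 3.1 lies in the countable set $\delta^{-1}(Z)$. So there is a ray $\gamma\notin\Lambda$ over $\Lambda$ starting in $Z$.

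Given $x$, choose $y\in R(x)$ trivial on $\Lambda$. Since $N(\Lambda;\gamma)$ is a group, some $w\in X$ is trivial on $\Lambda$ and has $w(\gamma)=y(\gamma)^{-1}$. Lemma 3.4, applied to $w$ and $y$, gives a point of $R(y)$ trivial on $\Lambda\cup\{\gamma\}$. By Lemma 3.3 this point lies in $R(x)$. Thus the family generated by $\Lambda$ and $\gamma$ is good, contradicting maximality. Hence $\Lambda=\mathcal P$. ∎

**Lemma 3.6.** *The fibres of $X_{\Lambda\cup\{\gamma_1,\dots,\gamma_k\}}\to X_\Lambda$ are exactly the orbits of $N(\Lambda;\gamma_1,\dots,\gamma_k)$, acting by left multiplication on the values of the rays.*

*Proof.* The action preserves the fibres by Lemma 3.4. Conversely, let $x,x'\in X$ agree on $\Lambda$, and put $n_i=x'(\gamma_i)x(\gamma_i)^{-1}$. Then $x'(\gamma_i[0,s])=n_i\,x(\gamma_i[0,s])$ for every $s$.

Take $Z$ to be the set of initial points of the rays, and let $Q\subset\Lambda$ be finite. For every clean $r$ and every $z$, the elements $x'*_rz$ and $x*_rz$ agree on $Q$ and differ by the left factor $n_i$ on $\gamma_i$.

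By Lemma 3.5, we can make $x*_rz$ arbitrarily close to $1$ on $Q$ and on all the $\gamma_i$. Then $x'*_rz$ is close to $1$ on $Q$ and to $n_i$ on $\gamma_i$. Lemma 3.2 and compactness give $(n_1,\dots,n_k)\in N$. ∎

### 3.3 Characterization of $\overline{\mathcal A/\mathcal G}$

We begin with $\mathcal P_0$. Two arcs starting at $p$ have the same *germ* if they have a common initial subarc. Given a germ $\mathbf e$ at $p$ and $g\in G$, define the *insertion* $\tau_{\mathbf e,g}$ on $x\in X_{\mathcal P_0}$ as follows.

Cut a path into arcs $c$ that contain $p$ at most as an endpoint. Replace $x(c)$ by $g\,x(c)$ if $c$ has germ $\mathbf e$, and by $x(c)g^{-1}$ if $c^{-1}$ has germ $\mathbf e$. Leave the other values unchanged, and multiply. The result does not depend on the cutting. Insertions at a fixed germ form an action of $G$, and insertions at different germs commute.

**Lemma 3.7.** *Insertions map $X_{\mathcal P_0}$ to itself.*

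*Proof.* Let $\Lambda$ be the family of paths missing $p$. Let $e$ be an arc with germ $\mathbf e$, and let $a_1,\dots,a_k$ be arcs from $p$ with other germs. All of these are rays over $\Lambda$. We claim that $N=N(\Lambda;e,a_1,\dots,a_k)$ contains $(g,1,\dots,1)$.

Fix $j$. Every ball $U$ about $p$ contains a point $e(u)$, $0<u<1$, that is not on $a_j$. Otherwise $a_j^{-1}\circ e$, with $a_j^{-1}$ here the inverse function, would be a continuous injection near $0$ fixing $0$, and the germs would agree.

Choose $s<u<t$ with $e[s,t]$ inside the open set $W=U\setminus a_j$. Take a smooth function $f$ equal to $0$ near $e[0,s]$ and to $1$ near $e[t,1]$. Take $\chi\in C_c^\infty(W)$ equal to $1$ on $e[s,t]$. If $g=\exp\xi$, the connection $\xi\chi\,df$ has holonomy $g$ along $e$ and $1$ along $a_j$.

Shrinking $U$ and passing to a cluster point, we see that the normal subgroup of $N$ on which the $a_j$-coordinate is $1$ projects onto the first factor $G$. If two normal subgroups project onto $G$, so does their intersection, because it contains their commutator and $[G,G]=G$. Intersecting over $j$ proves the claim.

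A point of $X$ trivial on $\Lambda$ takes the same value on all arcs with germ $\mathbf e$. Lemma 3.4 now shows that $\tau_{\mathbf e,g}x$ agrees with a point of $X$ on any finite set of arcs that start at $p$ or miss $p$. Hence it does so on any finite subset of $\mathcal P_0$. ∎

**Lemma 3.8.** *There is a set $B_0$ of arcs such that $X_{\mathcal P_0}\to G^{B_0}$ is a homeomorphism. Each path in $\mathcal P_0$ has, for all connections, the same holonomy as some fixed product of elements of $B_0$ and their inverses.*

*Proof.* Well-order the arcs. Let $e$ be one of them, and let $\Lambda$ be the family generated by the earlier ones. Call times $s<t$ equivalent if $e[s,t]\in\Lambda$. Choose one representative in each class, using $0$ for the class of $0$. Add to $B_0$ the arcs $e[0,t]$ for all nonzero representatives $t$. The holonomy of any subarc of $e$ is that of a product of these arcs, their inverses and paths of $\Lambda$.

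Let $0=t_0<t_1<\dots<t_k$ be representatives, and put $h_j=x(e[t_{j-1},t_j])$. The arc $e[t_{j-1},t_j]$ is not in $\Lambda$. So it contains, in one of its two directions, a germ $\mathbf e_j$ belonging to no arc of $\Lambda$. Otherwise each of its times would have one-sided neighbourhoods in $\Lambda$, and compactness would put the whole arc in $\Lambda$. Since $e$ is injective,

$$\tau_{\mathbf e_j,g}\ \text{ fixes }x|_\Lambda\text{ and }h_i\ (i\ne j),\ \text{ and sends } h_j=uv\ \text{ to }\ ug^{\pm1}v. \tag{3.3}$$

Here $u$ and $v$ are the values of $x$ before and after the insertion point.

By Lemma 3.7, the $h_j$ can thus be given arbitrary values over any point of $X_\Lambda$. The same then holds for the new coordinates $x(e[0,t_j])=h_1\cdots h_j$. Transfinite induction, with inverse limits at limit stages, completes the proof. ∎

**Lemma 3.9.** *Suppose $X_\Lambda$ is homeomorphic to a power of $G$, and $\gamma$ is a ray over $\Lambda$. Then either $X_{\Lambda\cup\{\gamma\}}=X_\Lambda\times G$, or $N(\Lambda;\gamma)=\{1\}$ and $x(\gamma)$ is a continuous function of $x|_\Lambda$.*

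*Proof.* The group $N=N(\Lambda;\gamma)$ is closed and normal in $G$, so it is either $G$ or finite and central. In the first case Lemma 3.6 gives the product.

In the second case, Lemma 3.6 and compactness show that the coset $Nx(\gamma)$ defines a continuous map $f:X_\Lambda\to G/N$. A power of $G$ is path connected, locally path connected and simply connected. So $f$ lifts to a continuous map $\tilde f:X_\Lambda\to G$. The continuous function $x\mapsto x(\gamma)\tilde f(x|_\Lambda)^{-1}$ maps the connected space $X$ onto $N$. Hence $N=\{1\}$. ∎

In the first case we call $\gamma$ *free* over $\Lambda$, and in the second *bound*. For each $\nu>0$, well-order the rays over $\mathcal P_{<\nu}$ and adjoin them one at a time. Let $B_\nu$ consist of those that are free when adjoined, and put $B=\bigcup_{\nu\ge0}B_\nu$. At every stage, by induction, the space is a power of $G$ with the paths selected so far as coordinates. So Lemma 3.9 continues to apply.

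**Theorem 3.10.** *Restriction $X\to G^B$ is a homeomorphism. Moreover, there is a set $\mathcal B\subset\mathcal L$ such that restriction $X_{\mathcal L}\to G^{\mathcal B}$ is a homeomorphism. In particular,*

$$\overline{\mathcal A/\mathcal G}\cong G^{\mathcal B}/\mathrm{Ad}.$$

*Proof.* The first assertion is the outcome of the induction just described.

For the second, regard $B_0$ as a graph with vertex set $\Sigma$. It is connected by Lemma 3.8. Choose a spanning tree $T$, and let $c_q$ be the path in $T$ from $o$ to $q$, with $c_o$ omitted from products. For $b\in B\setminus T$ running from $q$ to $q'$, put $\beta_b=c_q\,b\,c_{q'}^{-1}$. Let $\mathcal B$ be the set of these loops.

Their values can be prescribed freely by taking $x|_T=1$. Given any $x$, apply (2.2) with $g(q)=x(c_q)$. The result is trivial on $T$, takes the value $x(\beta_b)$ on $b$, and agrees with $x$ on $\mathcal L$. So $x|_{\mathcal B}$ determines $x|_{\mathcal L}$. ∎

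### 3.4 Examples

Both alternatives of Lemma 3.9 occur for $C^\infty$ paths outside $\mathcal P_0$. In a chart, take a segment $e$ starting at $p$, and times $t_j\downarrow0$. At $e(t_j)$ attach two small embedded circles $u_j,v_j$. All these curves are to be disjoint except at the points of attachment.

Given nontrivial reduced words $w_j$ in two letters, let $\gamma$ follow $e$ and make the detour $w_j(u_j,v_j)$ at $e(t_j)$. If the times and circles shrink fast enough, $\gamma$ has a $C^\infty$ parametrization with countably many zeros of the velocity. It is a finite-to-one ray over $\mathcal P_0$, and no initial subpath of it is an arc.

1. Take $w_j(u_j,v_j)=u_j$. No arc contains a circle. So for every arc $a$ from $p$, each ball about $p$ contains a point of some $u_j$ that is not on $a$. The proof of Lemma 3.7 then applies with $\gamma$ in place of $e$, and shows that $\gamma$ is free over $\mathcal P_0$.

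2. Thom [10] proved that for every $\eta>0$ there is a nontrivial word $w$ with $\|w(g,h)-1\|\le\eta$ for all $g,h\in U(n)$. Choose such a $w_j$ for $\eta=2^{-j}\varepsilon$. Let $\gamma_m\in\mathcal P_0$ keep only the first $m$ detours, so that $\gamma_0=e$. Then
$$\|H(\gamma,A)-H(\gamma_m,A)\|\le2^{-m}\varepsilon\qquad\text{for all }A.$$
Hence $\gamma$ is bound over $\mathcal P_0$.

In the second example, $\gamma$ and $e$ share no initial subpath, yet their holonomies never differ by more than $\varepsilon$. Assigning them independent Haar variables would not define a state on the holonomy algebra.

## 4 Integration on $\overline{\mathcal A/\mathcal G}$

The set $B$ depends on well-orderings and is not preserved by diffeomorphisms. We therefore specify the measure by intrinsic conditions, and identify it with Haar measure afterwards.

### 4.1 Uniform measures

Call a measure on $X$ *uniform* if it has the following two properties.

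- **(U0)** Its marginal on $X_{\mathcal P_0}$ is invariant under all insertions.
- **(U1)** For every $\nu>0$ and all rays $\gamma_1,\dots,\gamma_k$ over $\mathcal P_{<\nu}$, its marginal on $X_{\mathcal P_{<\nu}\cup\{\gamma_1,\dots,\gamma_k\}}$ is invariant under $N(\mathcal P_{<\nu};\gamma_1,\dots,\gamma_k)$.

**Lemma 4.1.** *A uniform measure exists.*

*Proof.* For a finite set $F$ of germs, average the Dirac measure at $1\in X_{\mathcal P_0}$ over the commuting actions of $G$ at those germs. The result is invariant under the insertions at $F$. A weak-$\star$ cluster point, as $F$ increases, satisfies (U0).

Suppose consistent measures have been constructed at all levels below $\nu$. They define a measure on the inverse limit $X_{\mathcal P_{<\nu}}$. Let $f$ be a continuous function of the values on $\mathcal P_{<\nu}$ and on finitely many rays over it. Average $f$ over the corresponding group $N$. By Lemma 3.6, the average descends to a continuous function on $X_{\mathcal P_{<\nu}}$, which we integrate.

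Adding a ray to the list does not change the result. Indeed, by definition the larger group $N$ projects onto the smaller one, so it carries Haar measure to Haar measure.

We obtain a positive normalized functional on a dense subalgebra of $C(X_{\mathcal P_\nu})$, bounded by the sup norm. It defines a measure that extends the previous ones and satisfies (U1) at level $\nu$. Transfinite recursion finishes the construction. ∎

### 4.2 The natural measure

**Theorem 4.2.**

*a) There is exactly one uniform measure $\mu$. For every choice of $B$ and $\mathcal B$ in Theorem 3.10, it induces product Haar measure on $G^B$ and on $G^{\mathcal B}$.*

*b) The measure $\mu$ has full support and is invariant under all diffeomorphisms of $\Sigma$. It therefore defines a faithful invariant state on $\overline{\mathcal{HA}}$.*

*c) If $\Sigma$ is analytic, this state restricts to the Ashtekar–Lewandowski state on piecewise analytic loops.*

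*Proof.* a) Let $\mu$ be any uniform measure. At one step of the proof of Lemma 3.8, average (3.3) over $g$. By (U0), each $h_j$ is Haar distributed and independent of $x|_\Lambda$ and the other $h_i$. Hence the coordinates $h_1\cdots h_j$ are independent Haar variables, jointly independent of $x|_\Lambda$. By induction, the marginal on $G^{B_0}$ is product Haar measure.

Next take distinct $\gamma_1,\dots,\gamma_k\in B_\nu$, with $\nu>0$. By construction, their values can be prescribed freely over any point of $X_{\mathcal P_{<\nu}}$. So $N(\mathcal P_{<\nu};\gamma_1,\dots,\gamma_k)=G^k$. By (U1), these values are independent Haar variables, jointly independent of all lower levels.

Thus $\mu$ is product Haar measure on $G^B$, which proves uniqueness. Passing from $x(b)$ to $x(\beta_b)$ translates each non-tree coordinate on the left and right by functions of the tree coordinates. This preserves Haar measure, so the marginal on $G^{\mathcal B}$ is also product Haar measure.

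b) Product Haar measure has full support. A diffeomorphism preserves each $\mathcal P_\nu$, permutes germs and rays, and intertwines the corresponding insertions and groups $N$. It therefore carries uniform measures to uniform measures, and by uniqueness it fixes $\mu$.

c) Finitely many piecewise analytic loops are products of the edges of a finite embedded graph [2], and the edges may be taken to be arcs. Insertion at the initial germ of one edge changes the value of that edge alone. By (U0) the edge holonomies are independent Haar variables, which is the defining property of the measure in [2]. ∎

## 5 Discussion

The independence lemma of [2] has no purely geometric analogue for admissible paths, as Section 3.4 shows. Lemma 3.6 takes its place. It lets the smooth connections decide which singular ends carry new degrees of freedom, and shows that these always form a compact group. Haar measure on those groups then gives a construction free of background structure.

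It follows that $\overline{\mathcal{HA}}$ acts faithfully on

$$L^2(\overline{\mathcal A/\mathcal G},\mu)\cong L^2(G^{\mathcal B})^{\mathrm{Ad}},$$

and that diffeomorphisms act unitarily and fix the cyclic vector $1$.

Countability entered through the isolated point in Lemma 3.1. Our argument does not cover loops with uncountably many singular times. It thus answers the question raised in [2] for piecewise $C^1$ loops with countably many stationary times, and makes no claim for arbitrary piecewise $C^1$ loops.

## Appendix A: Finite-to-one loops and continuous homomorphisms

In this appendix, $\mathcal P$ denotes the admissible paths that visit each point only finitely often. They form a diffeomorphism invariant family of admissible paths containing all arcs. Sections 3 and 4 used nothing else, so their results hold for this class.

**Lemma A.1.** *Let $\gamma$ be a ray over $\Lambda\supset\mathcal P_0$ with $N(\Lambda;\gamma)=\{1\}$. For every $\varepsilon>0$ there is a path $\delta\in\Lambda$ with the same endpoints such that $\|H(\gamma,A)-H(\delta,A)\|\le\varepsilon$ for all $A$.*

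*Proof.* Passing to an initial subpath, assume that $\gamma$ meets $p=\gamma(0)$ only at time $0$. Let $\Lambda'$ consist of the paths of $\Lambda$ that miss $p$. Call a path of $\Lambda$ a *spoke* if it meets $p$ only at time $0$. Because paths are finite-to-one, $\Lambda'$ and the spokes generate $\Lambda$. For spokes $a_1,\dots,a_k$, put

$$L(a_1,\dots,a_k)=N(\Lambda';\gamma,a_1,\dots,a_k).$$

Take $Z=\{p\}$. Let $C_r$ be the closure of the holonomy tuples, along $\gamma,a_1,\dots,a_k$, of connections supported in $\{\rho<r\}$. Then $L=\bigcap_rC_r$. Indeed, cluster points of connections with shrinking supports are trivial on $\Lambda'$. Conversely, a point $y$ trivial on $\Lambda'$ equals $y*_r1$ on these paths, and this tuple lies in $C_r$ by the proof of Lemma 3.2.

The sets $C_r$ are nested, compact and connected, so $L$ is connected. Its projection to the first factor is normal, and is therefore $\{1\}$ or $G$.

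Suppose the projection is $G$. For a spoke $a$, the group $M_a=\{g:(g,1)\in L(a)\}$ is closed and normal in $G$. If every $M_a$ were $G$, the commutator argument of Lemma 3.7 would give $(g,1,\dots,1)\in L(a_1,\dots,a_k)$ for all $g$ and all finite lists. Compactness would then give $N(\Lambda;\gamma)=G$, a contradiction.

So some $M_a$ is finite. The Lie algebra of $L(a)$ then surjects onto the first copy of $\mathfrak g$ and injects into the second. It is thus the graph of an automorphism of $\mathfrak g$. This automorphism commutes with $\mathrm{Ad}\,G$, so it is the identity, and $L(a)$ is the diagonal.

Consequently, for a small clean $r$ and all $A$,

$$\|H(\sigma_0,A)\cdots H(\sigma_m,A)-H(\sigma'_0,A)\cdots H(\sigma'_l,A)\|\le\varepsilon. \tag{A.1}$$

Here the $\sigma_i$ and $\sigma'_j$ are the inner pieces of $\gamma$ and of $a$. If the first projection of $L$ is $\{1\}$, the same inequality holds with the second product empty. All the pieces except possibly $\sigma_0$ lie in $\Lambda$.

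For each endpoint $q\ne p$ of these pieces, choose $d_q\in\mathcal P_0$ from $p$ to $q$. For a piece $\sigma$ from $q$ to $q'$, put $\hat\sigma=d_q\sigma d_{q'}^{-1}$, omitting $d_p$. Apply (A.1) to a gauge transform of $A$ with $g(p)=1$ and $g(q)=H(d_q,A)$. This gives (A.1) with every piece replaced by its loop $\hat\sigma$.

If $\sigma_0$ ends at $q$, the path

$$\hat\sigma'_0\cdots\hat\sigma'_l\,(\hat\sigma_1\cdots\hat\sigma_m)^{-1}d_q\in\Lambda$$

therefore approximates $\sigma_0$ within $\varepsilon$ for all $A$. Appending the rest of $\gamma$ gives $\delta$. ∎

Let $\mathcal{HG}$ be the hoop group of this class, that is, $\mathcal L$ modulo equality of all holonomies. Give it the bi-invariant metric $d(\alpha,\beta)=\sup_A\|H(\alpha,A)-H(\beta,A)\|$.

**Theorem A.2.** *For finite-to-one admissible loops, $X_{\mathcal L}$ is the set of continuous homomorphisms $\mathcal{HG}\to G$. Hence*

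$$\overline{\mathcal A/\mathcal G}=\mathrm{Hom}_{\mathrm{cont}}(\mathcal{HG},G)/\mathrm{Ad}.$$

*Proof.* Every $x\in X$ defines a 1-Lipschitz homomorphism. Conversely, let $h$ be a continuous homomorphism. Extend it to paths from $q$ to $q'$ by $h(\delta)=h(c_q\delta c_{q'}^{-1})$. By Theorem 3.10, some $x\in X$ agrees with $h$ on $B$, and hence on $\mathcal P_0$ by Lemma 3.8.

Now follow the induction that defines $B$. On a free ray, $x$ and $h$ agree by the choice of $x$. On a bound ray, Lemma A.1 expresses both values as the limit of their common values on earlier paths. Thus $x=h$. ∎

## Appendix B: General gauge groups and bundles

We return to all admissible paths.

**Theorem B.1.** *Let $G$ be any compact connected Lie group, and let $P$ be any principal $G$-bundle over $\Sigma$. The holonomy algebra of admissible loops is independent of $P$. It has a canonical, faithful, diffeomorphism invariant state, which restricts to the Ashtekar–Lewandowski state when $\Sigma$ is analytic.*

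*Proof.* First let $P$ be trivial. Take a finite covering

$$\pi:\ T\times G_1\times\dots\times G_m\to G,$$

where $T$ is the identity component of the centre and the $G_i$ are simple and simply connected. A connection is an arbitrary tuple of connections for these factors. By compactness, its space $X^G$ is therefore the image under $\pi$ of

$$X^T\times X^{G_1}\times\dots\times X^{G_m}.$$

For the torus, holonomy is a homomorphism from the additive group of connections to $T^{\mathcal P}$. So $X^T$ is a compact Abelian group on which diffeomorphisms act by automorphisms. Its Haar measure is invariant and has full support, as in [2, Appendix A].

Take the product of this measure with the measures of Theorem 4.2, and push it forward to $X^G$. The result is invariant and has full support. On the $k$ edges of an analytic graph, $X^T$ maps onto $T^k$. Together with Theorem 4.2(c), this gives Haar measure on $G^k$.

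Now let $P$ be arbitrary. The union $K$ of the images of finitely many paths is compact and has finite length, so its covering dimension is at most one. Since $G$ is connected, $P$ is trivial over $K$, and hence smoothly trivial over a neighbourhood of $K$. A connection on either $P$ or the product bundle can be transferred to the other near $K$ and extended with a cutoff function.

The two bundles therefore give the same holonomy tuples for every finite set of based loops. Their holonomy algebras are canonically isomorphic, and the state transfers to $P$. ∎

## References

1. A. Ashtekar and C. J. Isham, *Representations of the holonomy algebras of gravity and non-Abelian gauge theories*, Class. Quantum Grav. **9** (1992), 1433.
2. A. Ashtekar and J. Lewandowski, *Representation theory of analytic holonomy $C^*$ algebras*, in *Knots and Quantum Gravity*, ed. J. Baez, Oxford University Press, 1994.
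3. J. C. Baez and S. Sawin, *Functional integration on spaces of connections*, J. Funct. Anal. **150** (1997), 1–26; arXiv:q-alg/9507023.
4. J. Lewandowski and T. Thiemann, *Diffeomorphism invariant quantum field theories of connections in terms of webs*, arXiv:gr-qc/9901015.
5. C. Fleischhack, *Hyphs and the Ashtekar–Lewandowski measure*, arXiv:math-ph/0001007.
6. C. Fleischhack, *Regular connections among generalized connections*, arXiv:math-ph/0211060.
7. C. Fleischhack, *Parallel transports in webs*, arXiv:math-ph/0304001.
8. C. Fleischhack, *Construction of generalized connections*, arXiv:math-ph/0601005.
9. T. Tlas, *On the holonomic equivalence of two curves*, arXiv:1311.6611.
10. A. Thom, *Convergent sequences in discrete groups*, arXiv:1003.4093.
11. H. Furstenberg, *The structure of distal flows*, Amer. J. Math. **85** (1963), 477–515.
12. J. W. Cannon and G. R. Conner, *The combinatorial structure of the Hawaiian earring group*, Topology Appl. **106** (2000), 225–271.
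13. K. Eda, *Free subgroups of the fundamental group of the Hawaiian earring*, J. Algebra **219** (1999), 598–605.
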